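# A Necessary and Sufficient Symmetry Criterion for Many-Body Localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which on-site symmetries allow a generic disordered lattice Hamiltonian to have a complete set of local integrals of motion (LIOMs). The result covers all compact groups of unitary and antiunitary symmetries, spins and fermions, and every dimension, and it allows spontaneous symmetry breaking. For unitary groups, the condition is that any two symmetry operators with nonzero trace on one site commute. Antiunitary operators add a parity condition. When the criterion holds, we construct a random ensemble with exact LIOMs. When it fails, every generic ensemble almost surely has no complete set. The answer depends on the on-site representation as well as on the group. Of the ten Altland–Zirnbauer classes, exactly AII, C, CI and CII are obstructed.

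*Introduction.—* A fully many-body localized (MBL) system has a complete set of commuting quasi-local conserved operators, called LIOMs or l-bits [1]. Their existence has been proved for strongly disordered chains under an assumption on level spacings [2–4], and unconditionally for an Ising chain with heavy-tailed weak links [4].

Symmetry can prevent this structure. Potter and Vasseur argued that non-Abelian symmetries and Kramers doublets exclude symmetry-preserving MBL, and proposed spontaneous breaking to an Abelian subgroup as one alternative [5]; see also Ref. [6]. Broken-symmetry phases were reported for XXZ and Potts chains [7,8], and solvable examples are known for every finite group in its regular representation [9]. Symmetry-protected topological (SPT) localized phases have also been classified [10]. Most recently, Wang sorted the Altland–Zirnbauer (AZ) classes [11] and other symmetries into stable, fragile, SPT and unstable types [12]. That scheme asks whether a LIOM algebra is allowed and whether degeneracies are enforced, and its stability assignments rest on physical arguments. To our knowledge, none of these works decides for a given symmetry whether complete LIOMs can exist without fine tuning once symmetry breaking is allowed.

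Here we prove a criterion that decides this question by a computation on a single site. It changes several assignments of Ref. [12]. It also shows that the alternative of Ref. [5] is available for some representations of a group and unavailable for others.

*Symmetry Constraints on the LIOM Algebra.—* Each site of $\mathbb Z^d$ carries a finite-dimensional space $\mathfrak h$. The symmetry $G$ is a closed group of unitary and antiunitary operators on $\mathfrak h$, with unitary part $G_u$. We include all phases in $G$, which changes nothing physically. Let $\mathcal A$ be the norm closure of the local operators, and let $\beta_g$ be conjugation by $g$ on all sites. For fermions, $\mathfrak h$ is a Fock space, tensor products are graded, and the parity $P$ is a central element of $G$.

We consider Hamiltonians

$$H=\sum_j\lambda_jv_j,\qquad \sup_x\sum_{j:\,x\in R_j}|\lambda_j|\,e^{\kappa\,\mathrm{diam}R_j}\le J, \tag{1}$$

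with fixed $J,\kappa>0$. Each $v_j$ is a $G$-invariant Hermitian operator of norm at most one on a finite region $R_j$. Every finite region contains finitely many $R_j$, and the $v_j$ span all invariant Hermitian local operators.

A random ensemble of couplings is **generic** if

1. the family $\{v_j\}$ and the law of the couplings are invariant under a finite-index group of translations;
2. the law of each $\lambda_j$, conditioned on all other couplings, has no atoms.

The second condition excludes fine tuning. The couplings may decay with range as fast as one likes.

We call $H$ **localized** if there is a $*$-isomorphism $\alpha$ from an infinite tensor product of matrix algebras onto $\mathcal A$ (graded for fermions) such that every operator in

$$\mathcal D=\alpha(\text{diagonal operators})$$

is conserved. This is the usual relation $\tau_i^z=U\sigma_i^zU^\dagger$. We assume no decay rate for the tails, and we do not assume that $G$ preserves $\mathcal D$.

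An element $g\in G$ is **pinned** in the following cases.

- It is unitary and $\mathrm{tr}_{\mathfrak h}\,g\neq0$. For fermions, $P$ also counts as pinned.
- It is antiunitary, its order is a power of two, and there is a finite Abelian subgroup $F\subset G_u$ of odd order with two properties: $gfg^{-1}=f^{-1}$ for all $f\in F$, and some joint eigenspace of $F$ in $\mathfrak h$ has odd dimension. The trivial group $F$ is allowed.

A unitary or antiunitary operator is *diagonal* in a basis if it maps each basis vector to a multiple of itself.

**Theorem.** *Fix $G$, $\mathfrak h$ and $d\ge1$.*

*(a) Suppose the pinned elements are simultaneously diagonal in some orthonormal basis of $\mathfrak h$. Then there is a generic ensemble in which $H$ is almost surely localized, with l-bit tails that decay faster than any exponential.*

*(b) Suppose they are not. Then in every generic ensemble, $H$ is almost surely not localized.*

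*(c) In every generic ensemble the following holds almost surely. If $H$ is localized, then $\mathcal D$ is unique and $G$-invariant. All its joint eigenstates have the same symmetry group, which is normal in $G$ and contains every pinned element.*

We call the symmetry **stable** in case (a) and **obstructed** in case (b). For a unitary group, stability means

$$\mathrm{tr}\,g\ne0\ \text{ and }\ \mathrm{tr}\,g'\neq0\quad\Longrightarrow\quad gg'=g'g. \tag{2}$$

The proof is in the Supplementary Material, and its idea is as follows. A pinned element cannot be broken in every l-bit configuration, so it preserves some background. If it moves a local excitation of that background, two locally related eigenstates are exactly degenerate. A generic symmetric perturbation would mix them. Pinned elements must therefore leave every l-bit unchanged, which forces them to be simultaneously diagonal. Conversely, if they are diagonal, the remaining symmetry can be broken inside every sufficiently large unit cell.

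*Classification of Symmetry Classes.—* Table I applies the theorem. AZ classes are represented by their standard many-body symmetry groups, all of whose elements commute with $H$ [13].

**Table I.** Classification in any dimension. $T$ is time reversal. A dash means that Ref. [12] has no corresponding entry.

| System | Symmetry | Result | Ref. [12] |
|---|---|---|---|
| A | U(1) | Stable | Stable |
| AI | U(1), $T^2=1$ | Stable | Stable |
| AII | U(1), $T^2=P$ | Obstructed | Fragile |
| AIII | U(1), antiunitary particle–hole | Stable | Stable |
| D | $P$ | Stable | Stable |
| BDI | $P$, $T^2=1$ | Stable | Stable |
| DIII | $P$, $T^2=P$ | Stable | Fragile |
| C | SU(2) | Obstructed | Stable |
| CI | SU(2), $T$ | Obstructed | Stable |
| CII | Contains the AII or C group | Obstructed | Fragile |
| Spin 1/2 | $T^2=-1$ on a site | Stable | Fragile |
| Half-integer spin | O(2) | Stable | – |
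| Integer spin $\ge1$ | O(2) | Obstructed | – |
| Doublet | $S_3$ | Stable | – |
| Potts, $q\geq3$ | $S_q$ | Obstructed | – |

Kramers degeneracy alone causes no obstruction, as class DIII and the spin-1/2 entry show. Class AII fails because charge conservation singles out the empty state, which is time-reversal invariant. Breaking time reversal in other states does not help.

The last four rows show that no criterion based only on the abstract group can be correct. Both O(2) and $S_3$ occur on each side of the classification.

*Conclusion and Discussion.—* Whether complete LIOMs can exist without fine tuning is decided by the pinned elements on one site. This replaces the two stability criteria of Ref. [12] by a necessary and sufficient condition.

The theorem has three limits. First, part (b) uses randomness, however weak, in symmetric terms of every range. We do not prove it for strictly finite-range ensembles. Second, it concerns LIOMs that are quasi-local in operator norm and label all eigenstates. The obstruction comes from atypical backgrounds, so it does not show that typical states thermalize or contradict the numerics of Ref. [8]. Third, part (a) uses a disorder law with rare weak walls, which for $d\ge2$ extend along hyperplanes. It does not establish MBL for uniform independent disorder. Within a stable class there may be several SPT phases [10], which we do not classify.

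## End Matter

*Stable entries.—* Suppose $G$ permutes the lines of an orthonormal basis of $\mathfrak h$, and all lines have the same stabilizer, containing $P$ for fermions. Then the construction of Sec. IV applies with one site per cell, so the symmetry is stable.

For A, AI, D and BDI, the whole group is diagonal in the occupation basis. For AIII, take two modes per site. The particle–hole operation reverses both occupations, so each line has stabilizer U(1), up to phases.

For DIII, take the basis

$$|\!\uparrow\rangle,\qquad|\!\downarrow\rangle,\qquad(|0\rangle\pm i|\!\uparrow\downarrow\rangle)/\sqrt2 .$$

Parity is diagonal, and $T$ exchanges the lines in pairs.

The $S^z$ basis works for spin 1/2 with time reversal. It also works for half-integer spin with O(2), because $m\mapsto-m$ has no fixed point. For the $S_3$ doublet, use the eigenbasis of the rotations.

*Obstructed entries.—* For AII, choose an odd $m$ larger than the number of modes on a site. Let $F$ be generated by $e^{2\pi i\hat n/m}$, where $\hat n$ is the particle number. Time reversal has order four and inverts $F$, and the vacuum spans a one-dimensional eigenspace of $F$. Hence $T$ is pinned. It cannot be diagonal, since a diagonal antiunitary operator squares to $1$ while $T^2=P$.

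All elements near the identity are pinned, so a non-Abelian identity component is always obstructed. This covers C and CI, including the class C model of Ref. [12], which is SU(2) invariant. An obstruction passes to any larger group, which covers CII.

For integer spin, the $\pi$ rotation about $x$ has trace $\pm1$ and does not commute with small rotations about $z$. For the Potts representation, the transpositions $(12)$ and $(23)$ have trace $q-2$ and do not commute.

## Supplementary Material

Sections I and II prove parts (b) and (c). Sections III and IV prove part (a).

### I. Conserved operators of a generic Hamiltonian

Let $\gamma_t$ be the Heisenberg dynamics and $\delta$ its generator. Let $\mathcal C\subset\mathcal A$ be the algebra of conserved operators, restricted to even operators for fermions. It is $G$-invariant. Write $\|a\|_2^2$ for the infinite-temperature expectation of $a^\dagger a$, and set

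$$M_t(a)=\frac1t\int_0^t\gamma_{t'}(a)\,dt'.$$

By Lieb–Robinson bounds [14], the finite-volume dynamics converges uniformly over the couplings allowed by Eq. (1). Thus $\gamma_t(a)$ is jointly continuous in $a$ and the couplings, taken with the product topology. The events used below are then projections of Borel sets, and so are measurable [15].

The first lemma is an infinite-volume counterpart of the noncrossing rule [16].

**Lemma 1.** *Almost surely, $\|M_t([v,\tau])\|\to0$ as $t\to\infty$ for every $\tau\in\mathcal C$ and every $G$-invariant Hermitian $v\in\mathcal A$.*

*Proof.* Fix $j$ and all couplings other than $x=\lambda_j$. The generators at $x$ and $x'$ differ by the bounded derivation $i(x-x')[v_j,\cdot]$. If $\tau'$ is conserved at $x'\neq x$, then $\delta_x(\tau')=i(x-x')[v_j,\tau']$. For the dynamics at $x$ this gives

$$\|M_t([v_j,\tau'])\|\le\frac{2\|\tau'\|}{t\,|x-x'|}.$$

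Since $M_t$ is a contraction, the claim holds for $v_j$ and every norm limit $\tau$ of such operators $\tau'$.

Suppose it fails for some $\tau$ conserved at $x$. Then $\tau$ lies in a ball, from a fixed countable base of $\mathcal A$, that contains no operator conserved at any other value $x'$. Each ball singles out at most one $x$ in this way. There are thus only countably many exceptional values, and they have probability zero by condition 2.

Finally, the real span of the $v_j$ is dense among invariant Hermitian operators, by local approximation and averaging over $G$. ∎

**Lemma 2.** *Almost surely, for all $\sigma_1,\dots,\sigma_r\in\mathcal C$ there are translations $\theta_l\to\infty$ and operators $\rho_m^{(l)}\in\mathcal C$ with $\|\rho_m^{(l)}-\theta_l(\sigma_m)\|\to0$ for each $m$.*

*Proof.* For each ball in a countable base of $\mathcal A^r$, consider the event that it contains a tuple of conserved operators. By condition 1 and Poincaré recurrence, almost every realization in this event returns to it under infinitely many powers of a fixed translation. Apply this to balls shrinking to the given tuple. ∎

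**Lemma 3.** *Almost surely, $\mathcal C$ is commutative.*

*Proof.* Let $\tau\in\mathcal C$. By the Peter–Weyl theorem, it suffices to show that $\tau$ commutes with every finite-dimensional $G$-invariant real space of Hermitian operators in $\mathcal C$. Choose a basis $\sigma_m$ of such a space, orthonormal for $\|\cdot\|_2$. The group acts on it by real orthogonal matrices, so $\sum_m\sigma_m\theta(\sigma_m)$ is $G$-invariant for every translation $\theta$.

Take Hermitian $\rho_m^{(l)}$ from Lemma 2. Let $v^{(l)}$ be the $G$-average of $\frac12\sum_m\{\sigma_m,\rho_m^{(l)}\}$. It is Hermitian, invariant and conserved, and

$$v^{(l)}=\sum_m\sigma_m\theta_l(\sigma_m)+o(1).$$

The commutator $[v^{(l)},\tau]$ equals its own time average, so it vanishes by Lemma 1. Hence $\sum_m[\sigma_m,\tau]\,\theta_l(\sigma_m)\to0$. The infinite-temperature state factorizes at large separation, so the squared 2-norm of this sum tends to $\sum_m\|[\sigma_m,\tau]\|_2^2$. Every commutator therefore vanishes. ∎

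### II. Derivation of the obstruction

Assume that $H$ is localized and satisfies Lemmas 1–3. We use the following standard properties of the diagonal algebra of an infinite tensor product.

- $\mathcal D$ is maximal Abelian. It is the algebra of continuous functions on the Cantor set $X$ of l-bit configurations.
- Each $s\in X$ extends to a unique state $\omega_s$ of $\mathcal A$, and this state is pure.
- The GNS space of $\omega_s$, called its *sector*, has an orthonormal basis $|s'\rangle$ labeled by the configurations that differ from $s$ at finitely many l-bits. These configurations are dense in $X$.

Lemma 3 gives $\mathcal D=\mathcal C$. Thus $\mathcal D$ is unique and $G$ acts on $X$. Let $N$ be the kernel of this action, and put $N_u=N\cap G_u$. Distinct commuting projections are at distance one, so $N$ contains the identity component of $G$. Therefore $G/N$ is finite. For fermions, $P\in N$.

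#### A. A selection rule

Uniqueness makes $\omega_s$ stationary. The Hamiltonian of its sector commutes with $\mathcal D$ and is therefore diagonal. If $s'\ne s''$ in this sector have equal energies, then for $\tau\in\mathcal D$

$$\langle s''|M_t([v,\tau])|s'\rangle=\big(\tau(s')-\tau(s'')\big)\langle s''|v|s'\rangle .$$

Lemma 1 now gives

$$\langle s''|v|s'\rangle=0\quad\text{for every invariant Hermitian }v. \tag{S1}$$

If $g$ fixes $s$, it acts in the sector by $U_g\,a|s\rangle=\beta_g(a)|s\rangle$. This operator maps $|s'\rangle$ to a multiple of $|gs'\rangle$ and preserves energies. For $g\in N$ it is diagonal. The representation of $\mathcal A$ is faithful, so for $n,n'\in N_u$ and antiunitary $T\in N$,

$$\beta_n\beta_{n'}=\beta_{n'}\beta_n,\qquad\beta_T^2=\mathrm{id},\qquad\beta_T\beta_n\beta_T^{-1}=\beta_n^{-1}. \tag{S2}$$

Call the characters of the Abelian group $\beta(N_u)$ *charges*, and write them additively. Every local operator is a sum of local operators of definite charge. The group acts on charges by $(g\chi)(n)=\chi(g^{-1}ng)$, with complex conjugation if $g$ is antiunitary. By Eq. (S2), $N$ acts trivially on them.

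#### B. Some configuration has stabilizer $N$

For each coset $gN\ne N$, choose a Hermitian $\tau_g\in\mathcal D$ with $f_g=\beta_g(\tau_g)-\tau_g\neq0$. By Lemma 2, we may replace the $\tau_g$ by close conserved approximations to widely separated translates. Then $\|\prod_gf_g\|_2$ is close to $\prod_g\|f_g\|_2$, so the product is nonzero.

Any configuration where the product does not vanish has stabilizer exactly $N$. Call a configuration with this stabilizer *free*. The free configurations form a nonempty open set, so they support a nonzero projection $e\in\mathcal D$.

#### C. Every configuration is free

Suppose that $k\notin N$ fixes $s$. Replacing $k$ by a power, assume that it has prime order $p$ modulo $N$. We work in the sector of $\omega=\omega_s$.

*Step 1: the sector contains a free configuration $s'$ whose charge has the form*

$$\chi=\mu+k\mu+\dots+k^{p-1}\mu. \tag{S3}$$

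Choose a local operator $u$ of definite charge $\nu$ with $eu|s\rangle\ne0$. In the matrix algebra on its support, choose a Hilbert–Schmidt orthonormal basis $b_i$ of definite charges. Then $\sum_ib_i^\dagger u^\dagger ub_i$ is a positive multiple of the identity. So for one element $b$ of this basis, and along some sequence of translations $\theta\to\infty$, the numbers $\omega(\theta(b^\dagger u^\dagger ub))$ stay bounded away from zero. Let $\mu$ be the charge of $ub$.

It follows that $\omega(\theta(x^\dagger x))$ stays bounded away from zero along this sequence for each of

$$x=b,\quad\beta_k(ub),\quad\dots,\quad\beta_k^{p-1}(ub).$$

For $b$ this holds because $u$ is bounded. For the others it holds because $\omega$ is $k$-invariant.

In an irreducible representation, every weak limit point of $\theta(x^\dagger x)$ is a scalar. Also $[e,\theta(x)]\to0$. Hence, for any vector $\psi$,

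$$\|e\,\theta(x)\psi\|^2=\|e\psi\|^2\,\omega(\theta(x^\dagger x))+o(1).$$

Apply sufficiently distant translates of the listed operators, one after another, to $u|s\rangle$. The resulting vector is not annihilated by $e$. Its charge is $\nu+(\mu-\nu)+k\mu+\dots+k^{p-1}\mu$, so one of its basis components is the required $s'$.

The configuration $s''=ks'$ is different from $s'$ and has the same energy. It also has the same charge, since $k\chi=\chi$.

*Step 2: symmetry allows $s'$ and $s''$ to be coupled.*

Let $K$ be the subgroup of $G$ that preserves the set $\{s',s''\}$. Since $s'$ is free, $K=N$ if $p>2$, and $K=N\cup kN$ if $p=2$. In both cases $K$ fixes $s$. It acts on the real plane of operators

$$y=z|s''\rangle\langle s'|+\bar z|s'\rangle\langle s''|,\qquad z\in\mathbb C,$$

as follows.

- Elements of $N_u$ act trivially, because the two charges agree.
- Antiunitary elements of $N$, and unitary elements of $K\setminus N$, act by reflections $z\mapsto e^{i\phi}\bar z$.
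- Antiunitary elements $a\in K\setminus N$ act trivially.

For the last statement, note that here $p=2$ and $\chi=\mu+a\mu$. Thus $\chi(a^2)=\mu(a^2)\overline{\mu(a^2)}=1$, and $U_a^2=1$ on both vectors. If $U_a|s'\rangle=c|s''\rangle$, it follows that $U_a|s''\rangle=c|s'\rangle$, and so $U_ayU_a^{-1}=y$.

If $K=N$, or if $K\setminus N$ contains an antiunitary element, the action on the plane is that of $N/N_u$. Otherwise it is that of $K/N_u\cong\mathbb Z_2$. In every case it is trivial or generated by one reflection. There is therefore an invariant $y$ with $z\ne0$.

*Step 3: contradiction.*

Choose $w\in\mathcal A$ with $\langle s''|w|s'\rangle=z$. Let $e',e''\in\mathcal D$ project onto disjoint clopen neighborhoods of $s'$ and $s''$, and put

$$v=\int_Gdg\;\beta_g\big(e''we'+e'w^\dagger e''\big).$$

Since $G/N$ is finite, only $g\in K$ contribute to $\langle s''|v|s'\rangle$ when the neighborhoods are small enough. On the span of the two vectors, the operator in parentheses compresses to $y$, which is $K$-invariant. Hence $\langle s''|v|s'\rangle=\mathrm{vol}(K)\,z\neq0$, contradicting Eq. (S1).

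Thus $G/N$ acts freely on $X$.

#### D. Pinned elements belong to $N$

A free action of a finite group on a Cantor set has a clopen fundamental domain. Let $E_\Lambda$ be the normalized partial trace onto a finite region $\Lambda$. It commutes with every $\beta_g$, and $E_\Lambda a\to a$ as $\Lambda$ grows.

Let $g\notin N$ be unitary, of order $r$ modulo $N$. A fundamental domain gives a unitary $z\in\mathcal D$ with $\beta_g(z)=e^{2\pi i/r}z$. For large $\Lambda$, the operator $E_\Lambda z$ is invertible and obeys the same relation. So $g^{\otimes\Lambda}$ is similar to $e^{2\pi i/r}g^{\otimes\Lambda}$, which forces $\mathrm{tr}\,g=0$. A similar trace argument is familiar from the Rokhlin property of product-type actions [17].

Now let $g\notin N$ be antiunitary, with order a power of two, and let it invert an Abelian group $F\subset G_u$ of odd order. The order of $g$ modulo $N$ is even. So there is $z\in\mathcal D$ with values $\pm1$ and $\beta_g(z)=-z$. Its $F$-average $\tilde z$ is invertible, because an odd number of signs cannot sum to zero, and $\beta_g(\tilde z)=-\tilde z$.

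Take $\Lambda$ large, with $|\Lambda|=2^r$. Then $E_\Lambda\tilde z$ is Hermitian and invertible, commutes with $F$, and anticommutes with $g^{\otimes\Lambda}$. Since $g$ is antiunitary and inverts $F$, it preserves each joint eigenspace of $F$ in $\mathfrak h^{\otimes\Lambda}$. There it exchanges the positive and negative subspaces of $E_\Lambda\tilde z$. All these eigenspaces therefore have even dimension.

For the multiplicities $m_\mu$ of the characters of an Abelian group on $\mathfrak h$, one has, in terms of formal exponentials,

$$\Big(\sum_\mu m_\mu e^{\mu}\Big)^{2^r}\equiv\sum_\mu m_\mu e^{2^r\mu}\pmod 2. \tag{S4}$$

Doubling permutes the characters of $F$, so all multiplicities of $F$ on $\mathfrak h$ are even. Thus $g$ is not pinned. This completes part (c).

#### E. Pinned elements are simultaneously diagonal

By Eq. (S2), any $n,n'\in N_u$ satisfy $nn'=c\,n'n$ on $\mathfrak h$ for some phase $c$. If $\mathrm{tr}\,n\ne0$ or $n=P$, then $c=1$. The pinned unitaries therefore commute, which suffices if no antiunitary element is pinned.

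Otherwise, let $T$ be pinned, with group $F$ and an odd-dimensional joint eigenspace $Y$. We have $fTf^{-1}T^{-1}=f^2$ for $f\in F$. Since $N$ is normal and $|F|$ is odd, $F\subset N$.

By Eq. (S2), $TnT^{-1}=c_nn^{-1}$ for some phase $c_n$. Conjugating $nn'n^{-1}n'^{-1}=c$ by $T$ gives $\bar c=c$, so $c=\pm1$. If $n'\in F$, its odd order forces $c=1$. Hence $N_u$ preserves $Y$. Taking determinants on $Y$ now gives $c=1$ for all pairs, so $N_u$ is Abelian.

Equation (S2) also gives $T^2=\pm1$. Since $T$ preserves the odd-dimensional space $Y$, the sign is positive. Conjugating $n$ twice by $T$ gives $c_n=\pm1$, and determinants on $Y$ give $c_n=1$.

Thus $T$ preserves each joint eigenspace of $N_u$ and squares to one. Each eigenspace has an orthonormal basis of $T$-invariant vectors, and all of $N$ is diagonal in the union of these bases. This proves part (b). ∎

### III. Construction of a unit cell

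Assume the hypothesis of part (a). In this section, $N$ is the closed group generated by the pinned elements. It is normal and diagonal on $\mathfrak h$. It contains a neighborhood of the identity, so $Q=G/N$ is finite.

**Lemma 4.** *Some tensor power of $\mathfrak h$ has an orthonormal basis whose lines are permuted by $G$, each with stabilizer exactly $N$.*

*Proof.* Call the characters of $N_u$ *weights*. They form a finitely generated group $\Gamma$, on which $Q$ acts by the formula of Sec. II A. Choose $r$ so that $2^r\Gamma$ has no element of order two. Put $W=\mathfrak h^{\otimes2^r}$, with weight spaces $W_\mu$.

*Step 1: if $c\in Q$ has prime order $p$ and fixes $\mu$, then $p$ divides $\dim W_\mu$.*

Suppose first that the coset $c$ contains a unitary $g$. No element of $gN_u$ is pinned, so all of them are traceless. Integrating over $N_u$ against $\bar\mu$ shows that $g$ is traceless on $W_\mu$. Since $g^p$ is a scalar there, the eigenvalues of $g$ are a common phase times $p$th roots of unity. Their sum vanishes only if all $p$ roots have equal multiplicity.

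In the remaining case, $c$ consists of antiunitary elements. Then $N=N_u$ and $p=2$. Elements of finite order are dense in a compact Abelian Lie group, so $c$ contains one. Taking an odd power, we obtain $g\in c$ whose order is a power of two.

Suppose that $\dim W_\mu$ is odd. Let $\mu'\ne\mu$ be any other $c$-fixed weight of odd multiplicity. By Eq. (S4), $\nu=\mu-\mu'$ lies in $2^r\Gamma$, so its order is not a power of two. Hence $\nu(n)\ne1$ for some $n\in N$ of odd order. The element

$$f=n\,gn^{-1}g^{-1}$$

has odd order and is inverted by $g$. It satisfies $\nu(f)=\nu(n)^2\ne1$, because $c\nu=\nu$.

Let $F$ be generated by these elements $f$, one for each $\mu'$. Any weight $\xi$ agrees with $c\xi$ on $F$. The $F$-eigenspace containing $W_\mu$ therefore consists of $W_\mu$, further $c$-fixed weight spaces of even dimension, and pairs $W_\xi\oplus W_{c\xi}$. Its dimension is odd. Then some $F$-eigenspace of $\mathfrak h$ has odd dimension too. So $g$ is pinned, contradicting $g\notin N$.

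*Step 2: in $W'=W^{\otimes|Q|}$, the order of the stabilizer $Q_\mu$ divides $\dim W'_\mu$.*

We have

$$\dim W'_\mu=\sum_{\mu_1+\dots+\mu_{|Q|}=\mu}\ \prod_i\dim W_{\mu_i}.$$

A Sylow $p$-subgroup $S$ of $Q_\mu$ acts on the tuples in this sum and preserves the summand. A free orbit contributes a multiple of $|S|$. In any other orbit, each $\mu_i$ is fixed by an element of order $p$. By Step 1, the product is then divisible by $p^{|Q|}$, and hence by $|S|$. This holds for every prime $p$.

*Step 3: the basis.*

For each orbit of weights of $W'$, choose a representative $\mu$ and a product basis vector of that weight. Its span is a one-dimensional representation of $N$, since $N$ is diagonal. Induce it to $G$. The induced representation has $|Q|$ orthogonal lines, permuted freely by $Q$, and contains the weight $\mu$ exactly $|Q_\mu|$ times.

Take $\dim W'_\mu/|Q_\mu|$ copies of it, and sum over the orbits. The result has the same character as $W'$ on $N_u$, and both characters vanish on $G_u\setminus N_u$. A representation by unitary and antiunitary operators is determined up to unitary equivalence by its restriction to the unitary subgroup [18]. The two representations are therefore equivalent. ∎

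### IV. Construction of LIOMs

We now diagonalize successively larger regions separated by weak walls. Weak links were used in this way for an Ising chain in Ref. [4]. Here the wall variables also break the symmetry inside each region.

#### A. The ensemble

Group the sites into cells with the basis of Lemma 4, labeled by a set $\Sigma$ on which $Q$ acts freely. Measure distances in cells, and let $\mathcal D_0$ be the diagonal algebra.

Give each coordinate hyperplane of cells an independent level $\ell\geq0$, with $\Pr(\ell\ge k)=2^{-k}$. The level of a cell is the largest level among the hyperplanes through it. Cells of level at least $k$ form the *$k$-walls*. The other cells form finite rectangular *$k$-boxes*, almost surely.

Let the $u_j$ be independent and uniform on $[-1,1]$. The Hamiltonian has two kinds of terms.

- *Classical terms.* For each nearest-neighbor pair of cells and each $Q$-orbit in $\Sigma\times\Sigma$, take the projector onto that orbit, with coupling $u_j$.
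- *Quantum terms.* For each rectangle of cells, take a normalized basis of its invariant Hermitian operators, chosen covariantly under translations. Use couplings $a_j\varepsilon_{k(j)}u_j$, where $k(j)$ is the largest level in the rectangle.

The constants $a_j>0$ are translation invariant and satisfy $\sum_{j:\,x\in R_j}a_je^{\mathrm{diam}R_j}\le1$. The constants $0<\varepsilon_k\le\eta_k:=e^{-8^k}$ are chosen below. This ensemble is generic. For $d=1$, terms with disjoint supports have independent couplings.

#### B. Diagonalization at each level

Let $H_k$ contain all classical terms and the quantum terms with $k(j)<k$. It is diagonal on the $k$-walls. For a $(k+1)$-box $B$, freeze the adjacent wall cells in a configuration $b$. Let $h_k^B(b)$ be the sum of the terms of $H_k$ that act on $B$.

*Almost surely, $h_k^B(b)$ has simple spectrum.* Given the levels, its discriminant is a polynomial in the $u_j$, so it suffices to show that this polynomial is not identically zero. Set the quantum couplings to zero. By freeness, the label of one cell and the orbit of a neighboring pair determine the label of the other cell. Given $b$, distinct configurations of $B$ thus have distinct patterns of orbits. Their energies are distinct linear forms in the classical couplings, as required.

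We construct automorphisms $\alpha_k$ for which $\alpha_k(\mathcal D_0)$ commutes with $H_k$, starting from $\alpha_0=\mathrm{id}$. Each $\alpha_k$ is conjugation by a product of commuting unitaries, one for each $k$-box. Each unitary acts on its box and diagonally on the adjacent wall cells.

Given $\alpha_k$, the unitaries of the $k$-boxes inside a $(k+1)$-box $B$ diagonalize $h_k^B(b)$. Let $Y_B(b)$ be a unitary closest to the identity that maps this eigenbasis to an eigenbasis of $h_{k+1}^B(b)$. For fermions, we take it to be even. Put

$$Y_B=\sum_bY_B(b)\otimes|b\rangle\langle b|,\qquad\alpha_{k+1}=\mathrm{Ad}\Big(\prod_BY_B\Big)\circ\alpha_k .$$

The difference $h_{k+1}^B(b)-h_k^B(b)$ is proportional to $\varepsilon_k$. By simplicity of the spectrum, $\|Y_B-1\|\to0$ almost surely as $\varepsilon_k\to0$.

Let $\Lambda_k=[-4^k,4^k]^d$. With $\varepsilon_0,\dots,\varepsilon_{k-1}$ fixed, choose the constant $\varepsilon_k$ so small that, with probability at least $1-2^{-k}$,

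$$\sum_{B\text{ meeting or adjacent to }\Lambda_k}\|Y_B-1\|\le\eta_k. \tag{S5}$$

#### C. Convergence

By the Borel–Cantelli lemma, almost surely Eq. (S5) holds for all large $k$. The probability that $4^k/2$ consecutive hyperplanes contain no $k$-wall is at most $e^{-2^{k-1}}$. Almost surely, therefore, every local operator $a$ is enclosed by $k$-walls inside $\Lambda_k$ for all large $k$, and $\alpha_k(a)$ is supported in $\Lambda_k$. For such $k$,

$$\|\alpha_{k+1}(a)-\alpha_k(a)\|\le2\eta_k\|a\|,\qquad\|\alpha_{k+1}^{-1}(a)-\alpha_k^{-1}(a)\|\le2\eta_k\|a\| .$$

Both sequences converge, so $\alpha=\lim_k\alpha_k$ is an automorphism of $\mathcal A$. The first bound also shows that the tail of $\alpha(a)$ beyond distance $r$ is at most $C_ae^{-cr^{3/2}}$, with $c>0$ and an almost surely finite $C_a$.

Finally, let $a\in\mathcal D_0$ be local. Since $\alpha_k(a)$ commutes with $H_k$, only terms with $k(j)\ge k$ contribute to its time derivative. For large $k$,

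$$\|\gamma_t(\alpha_k(a))-\alpha_k(a)\|\le2|t|\,\|a\|\,|\Lambda_k|\,\eta_k\longrightarrow0 .$$

Every operator in $\alpha(\mathcal D_0)$ is therefore conserved. This proves part (a). ∎
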